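# Integral thickness and null-controllability of the hypoelliptic Ornstein–Uhlenbeck equations: rough diffusions and a sharp Dini threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alphonse and Martin showed that integral thickness characterizes approximate null-controllability with uniform cost for diffusions that are analytic in time. We remove all time regularity from their theorem and prove the fractional version they conjectured. For every hypoelliptic Ornstein–Uhlenbeck equation with nonzero drift, and in every time, we then show that integral thickness of a fixed set does not imply exact null-controllability. Exact null-controllability does follow from a multiscale form of the condition, governed by a Dini integral, and this threshold is sharp. These results decide the three examples left open by Beauchard, Egidi and Pravda-Starov.

## 1. Introduction

We study the control system

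$$\partial_tf+(QD\cdot D)^sf+Bx\cdot\nabla f=h\mathbf 1_\omega,\qquad f(0)=f_0\in L^2(\mathbb R^n). \tag{$E_P$}$$

Here $s>0$, and $B$ and $Q\ge0$ are real matrices satisfying the Kalman condition

$$\operatorname{Rank}\big[\sqrt Q,B\sqrt Q,\dots,B^{n-1}\sqrt Q\big]=n. \tag{1.1}$$

Following the flow of $B$ turns it into a non-autonomous equation with a moving support,

$$\partial_tf+(Q_tD\cdot D)^sf=h\mathbf 1_{\omega(t)},\qquad f(0)=f_0\in L^2(\mathbb R^n). \tag{$E_{Q_t}$}$$

The heat equation is null-controllable exactly from thick sets [EV, WWZZ], and thickness remains sufficient for $(E_P)$ when $s>1/2$ [AB]. For $s=1$, Beauchard, Egidi and Pravda-Starov [BEP] found a weaker necessary condition, *integral thickness*, and asked whether it is sufficient. The sufficient conditions in [BEP, BGST, WZ] all require the slices $\omega(t)$ themselves to be thick for a set of times of positive measure.

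Alphonse and Martin [AM] proved that integral thickness is equivalent to approximate null-controllability with uniform cost, when $s=1$ and $Q_t$ is analytic in time with a power-type ellipticity bound. They left three problems open: removing analyticity, reaching all $s\ge1/2$, and deciding exact null-controllability. Wang and Zhang [WZ] recently answered the third negatively for the heat equation on $\mathbb R$ with a *moving* support. To our knowledge, the first two problems remained open, as did the third for $(E_P)$, where the support is fixed.

We solve these problems and identify a sharp replacement for integral thickness in the exact problem. If the support is thick at scale $r$ on all time windows of length at least $\tau(r)$, then

$$\int^\infty\tau(r)\,\frac{dr}r<\infty \tag{1.2}$$

implies exact null-controllability. No slowly varying $\tau$ violating (1.2) has this property.

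**Notations.** We write $D=-i\nabla$, $|E|$ for Lebesgue measure and $V_r=|B(0,r)|$. The norms of $L^2(\mathbb R^n)$ and $L^2(E)$ are $\|\cdot\|$ and $\|\cdot\|_E$. Matrices carry the operator norm. Positive constants $c,C$ may change from line to line.

## 2. Statement of the main results

Fix $T>0$. Moving supports $(\omega(t))_{t\in[0,T]}$ are measurable in $(t,x)$.

(i) A moving support is *$(\gamma,r)$-thick on an interval $I$* if
$$\forall x\in\mathbb R^n,\qquad \frac1{|I|}\int_I|\omega(t)\cap B(x,r)|\,dt\ge\gamma V_r.$$
It is *integrally thick* if this holds on $[0,T]$ for some $\gamma,r>0$.

(ii) Let $\tau$ be positive and nonincreasing. The support is *$\tau$-thick* if, for some $\gamma>0$ and all large $r$, it is $(\gamma,r)$-thick on every interval $I\subset[0,T]$ with $|I|\ge\tau(r)$.

(iii) For $\varepsilon\ge0$, the *cost* $\mathcal C(\varepsilon)$ is the infimum of the $C$ such that every $f_0$ admits a control with $\|h\|_{L^2}\le C\|f_0\|$ and $\|f(T)\|\le\varepsilon\|f_0\|$. *Approximate null-controllability with uniform cost* means $\mathcal C(\varepsilon)<\infty$ for all $\varepsilon>0$. *Exact null-controllability* is equivalent to $\mathcal C(0)<\infty$.

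### 2.1. Non-autonomous diffusive equations

Let $Q_t\ge0$ be measurable, with $\int_0^T\|Q_t\|^s\,dt<\infty$. Set
$$A_t(\xi)=\int_t^T(Q_{t'}\xi\cdot\xi)^s\,dt',\qquad U(t)=e^{-A_t(D)}.$$
The final state is $f(T)=U(0)f_0+\int_0^TU(t)(h\mathbf 1_{\omega(t)})\,dt$.

**Theorem 2.1.** *Assume one of the following:*

*(a) $s\ge1/2$, and $A_t(\xi)>0$ for all $t<T$ and $\xi\ne0$;*

*(b) $s>0$, and $Q_t$ is positive definite and $C^\infty$ on $[0,T]$.*

*Then $(E_{Q_t})$ is approximately null-controllable with uniform cost if and only if the support is integrally thick. If $s=1$, one then has $\mathcal C(\varepsilon)\le C\varepsilon^{-\nu}$ for some $\nu>0$, and the symmetric matrices $Q_t$ in (a) need not be semidefinite.*

Case (a) contains [AM, Theorem 2.1] and the conjecture of [AM, Section 2.4]. Case (b) covers all fractional heat equations. The results of [AM, AM2] require $s\ge1/2$ for these.

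**Remark 2.2.** Neither hypothesis in (a) can be weakened. By (3.2) below, it suffices to find an integrally thick support and $g\neq0$ with $U(t)g=0$ on $\omega(t)$.

Suppose $A_{t_0}(\xi_0)=0$, with $t_0<T$ and $\xi_0\ne0$. For $t\ge t_0$, the operator $U(t)$ then commutes with multiplication by functions of $x\cdot\xi_0$. Take $\omega(t)=\{\sin(x\cdot\xi_0)>0\}$ after $t_0$ and empty before, with $g$ vanishing on this set.

Suppose $s<1/2$. Take $Q_t=q(t)\mathrm{Id}$, with $q$ smooth, zero on $[0,T/2]$ and positive afterwards. Take $\omega(t)=\{|x|>1\}$ before $T/2$ and empty afterwards. Any Gevrey function of order less than $1/(2s)$ supported in the unit ball equals $U(0)g$ for some $g\in L^2$.

For exact controllability we assume the doubling property

$$\int_0^TQ_t\,dt>0,\qquad \int_IQ_t\,dt\le C\int_JQ_t\,dt\quad\text{for intervals }J\subset I\subset[0,T],\ |I|\le2|J|. \tag{2.1}$$

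**Theorem 2.3.** *Let $s=1$ and assume (2.1). If the support is $\tau$-thick and (1.2) holds, then $(E_{Q_t})$ is exactly null-controllable.*

### 2.2. Hypoelliptic Ornstein–Uhlenbeck equations

Assume (1.1) in this subsection. For a fixed set $\omega$, the notions (i) and (ii) refer to $\omega(t)=e^{(T-t)B}\omega$.

**Corollary 2.4.** *Let $s\ge1/2$, or let $s>0$ and $Q>0$. Then $(E_P)$ is approximately null-controllable with uniform cost if and only if $\omega$ is integrally thick. When $s=1$, it is exactly null-controllable from every $\tau$-thick set satisfying (1.2).*

**Theorem 2.5.** *Let $s=1$ and $T>0$. Integral thickness characterizes the exact null-controllability of $(E_P)$ in time $T$ if and only if $B=0$. More precisely, if $B\ne0$, there are an integrally thick set $\omega$ and $\nu_1,\nu_2>0$ such that*
$$\varepsilon^{-\nu_1}\le\mathcal C(\varepsilon)\le\varepsilon^{-\nu_2}\qquad\text{for all small }\varepsilon>0. \tag{2.2}$$

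We turn to the sharpness of (1.2). After a linear change of variables, $Q$ is the orthogonal projection onto $\mathbb R^m\times\{0\}$. Write $x=(v,w)\in\mathbb R^m\times\mathbb R^{n-m}$. If $m<n$, then (1.1) prevents the range of $Q$ from being $B$-invariant. Rotating $v$, we may then assume that

$$QB^T\ell=e_1\quad\text{for some }\ell\in\operatorname{Ker}Q. \tag{2.3}$$

Let $\sigma:[0,\infty)\to(0,\infty)$ be nonincreasing and *slowly varying*, meaning that $\sigma(2r)/\sigma(r)\to1$ at infinity. With the dimensional constant $\delta$ of Proposition 7.1, set
$$H_\sigma^\pm=\big\{\pm v_1>\delta^2|v|,\ |w|<|v|\sigma(|v|)\big\},\qquad \omega_\sigma=\mathbb R^n\setminus(H_\sigma^+\cup H_\sigma^-).$$

**Theorem 2.6.** *Let $s=1$, $m<n$ and $T>0$.*

*(i) If $\sigma\to0$, then $\omega_\sigma$ is $C\sigma$-thick, with $C$ independent of $\sigma$. In particular, it is integrally thick.*

*(ii) The equation $(E_P)$ is exactly null-controllable from $\omega_\sigma$ in time $T$ if and only if $\int_1^\infty\sigma(r)\,dr/r<\infty$.*

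**Remark 2.7.** We do not characterize all sets from which $(E_P)$ is exactly null-controllable. Corollary 2.4 also leaves open the case of singular $Q$ with $s<1/2$.

### 2.3. Examples

We revisit the three examples of [BEP] and [AM, Section 2.3].

**Example 2.8 (Translation and rotation).** Consider the Kolmogorov operators
$$-\partial_v^2+v\partial_x\qquad\text{and}\qquad-\partial_v^2+v\partial_x-x\partial_v.$$
Here $\omega_\sigma=\{|x|\ge|v|\sigma(|v|)\}$. The cones $\{|v/x|<\tan\theta_0\}$ and $\{0<v/x<\tan\theta_0\}$ lie in $\omega_\sigma$ for the constant $\sigma=\cot\theta_0$. Hence *neither equation is exactly null-controllable from these cones, however large $T$ is*. When the cone is integrally thick, (2.2) holds, by Theorem 2.1 and Proposition 7.2.

From the sets
$$\big\{|x|\ge|v|\,(\log(2+|v|))^{-\alpha}\big\},\qquad\alpha>0,$$
both equations are approximately null-controllable with uniform cost in every time. They are exactly null-controllable if and only if $\alpha>1$.

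**Example 2.9 (Dilation).** Consider the heat equation on $\mathbb R$ with $\mu>0$ and
$$\omega(t)=\sqrt{1+2\mu t}\;\omega,\qquad\omega=[-1,1]\cup\bigcup_{k\ge1}\pm(k^2,k^2+k).$$
The set $\omega$ fills at least a quarter of every interval $J$ with $|J|\ge C(1+\max_J|y|)^{1/2}$.

Let $r$ be large. If $|x|\le r^{3/2}$, then each $\omega(t)$ fills a quarter of $B(x,r)$. If $|x|>r^{3/2}$ and $x'\in B(x,r)$, the point $x'/\sqrt{1+2\mu t}$ moves at a speed comparable to $|x|$. During a time at least $r^{-1/2}$ it sweeps a length at least $c|x|^{2/3}$, so it spends a fixed proportion of that time in $\omega$.

The support is thus $\tau$-thick with $\tau(r)=r^{-1/2}$. *The equation is exactly null-controllable in every positive time*, although no slice is thick.

### 2.4. Heuristics

For Theorem 2.1(a), we recover the same function $U(0)g$ from each $U(t)g$ by an approximate, compactly supported convolution. Different regions can then be observed at different times, and no time derivative is needed. For $s=1$ this gives an interpolation inequality, which we iterate in the manner of Lebeau and Robbiano [LR]; see also [AEWZ].

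The obstruction in Theorem 2.6 is related to backward uniqueness for the heat equation in half-spaces and cones [ESS, LS], and to its lack of null-controllability on a half-line [MZ]. We propagate Gaussian decay backward in time inside $H^+_\sigma$. A step at scale $R$ lasts about $\sigma(R)$ and divides $R$ by a constant. The steps cover any prescribed time when the Dini integral diverges.

Theorem 2.5 also uses wave packets that travel less far than the flow. This is akin to the Coron–Guerrero problem [CG], where the uniform control time exceeds the transport time [KL].

## 3. Reduction to non-autonomous equations and preliminaries

If $f$ solves $(E_P)$, then $f(t,e^{(t-T)B}x)$ solves $(E_{Q_t})$ with
$$Q_t=e^{(T-t)B}Qe^{(T-t)B^T},\qquad\omega(t)=e^{(T-t)B}\omega. \tag{3.1}$$
All norms change by bounded factors; compare [AM, Section 3]. By (1.1), the analytic function $t\mapsto\sqrt Qe^{(T-t)B^T}\xi$ is not identically zero when $\xi\ne0$. Hence $A_t(\xi)>0$ for $t<T$.

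The components of this function solve a fixed linear differential equation of order $n$ with constant coefficients. When $I\subset[0,T]$ is rescaled to $[0,1]$, the coefficients stay bounded. If (2.1) failed, normalizing the Cauchy data and passing to a limit would give a nonzero solution of such an equation vanishing on an interval. So (2.1) holds, and Corollary 2.4 follows from Theorems 2.1 and 2.3.

We record three standard facts.

*Duality.* Put $\mathcal O(g)^2=\int_0^T\|U(t)g\|^2_{\omega(t)}\,dt$. Pairing $f(T)$ with $g$ shows that, when the cost is finite,
$$\|U(0)g\|\le\mathcal C(\varepsilon)\,\mathcal O(g)+\varepsilon\|g\|. \tag{3.2}$$
Conversely, if $\|U(0)g\|^2\le C^2\mathcal O(g)^2+\varepsilon^2\|g\|^2$ for all $g$, then $\mathcal C(\varepsilon)\le C$. This follows from Douglas' lemma [D]; see also [AM, Proposition 7.1].

*Larger scales.* Suppose the support is $(\gamma,r)$-thick on $I$, and let $\mathcal E\supset B(0,2r)$ be a centered ellipsoid. Integrating over the centers in $x+\frac12\mathcal E$ gives
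$$\frac1{|I|}\int_I|\omega(t)\cap(x+\mathcal E)|\,dt\ge\gamma'|\mathcal E|,\qquad\gamma'=2^{-n}\gamma. \tag{3.3}$$

*Gaussian tails.* If $0\le W\le a\,\mathrm{Id}$, then $e^{-WD\cdot D}$ is convolution with a Gaussian probability measure $\mu_W$, and
$$\mu_W(\{|x|\ge R\})\le2^{n/2}e^{-R^2/(8a)}. \tag{3.4}$$

## 4. Necessity of integral thickness

We use the translation argument of [BEP, AM]. Take $g$ with $\widehat g\in C_c^\infty$ and $\|g\|=1$, and let $2\varepsilon=\|U(0)g\|>0$. By (3.2), $\mathcal O(g(\cdot-x_0))^2\ge c$ uniformly in $x_0$.

The function $u(t,x)=U(t)g(x)$ is bounded and square integrable. Choose $r$ with $\int_0^T\int_{|x|>r}|u|^2\le c/2$. Then
$$\|u\|_{L^\infty}^2\int_0^T|\omega(t)\cap B(x_0,r)|\,dt\ge c/2$$
for every $x_0$. This proves the necessity in Theorem 2.1.

## 5. Sufficient condition for approximate null-controllability with uniform cost

### 5.1. Observing different regions at different times

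We use Vessella's propagation of smallness, in the form of [AEWZ, Theorem 4]. Suppose $|\partial^\alpha u|\le M|\alpha|!\,\rho^{-|\alpha|}$ on $B(x,4)$ for all $\alpha$, and $E\subset B(x,2)$ has measure at least $a>0$. Then
$$\|u\|_{L^\infty(B(x,2))}\le C\|u\|_E^\theta\,M^{1-\theta}, \tag{5.1}$$
where $C$ and $\theta\in(0,1)$ depend only on $n,\rho,a$.

**Lemma 5.1.** *Let the support be $(\gamma,R)$-thick on $I$, and let $I'\subset I$ be an interval with $|I\setminus I'|\le\gamma|I|/3$. Let $0<\rho\le1$, $\psi\in L^2$ and $u\in C(I';L^2)$. Suppose that for each $t\in I'$ there is a measure $k_t$ on $B(0,R)$, of total variation at most $K$, such that*
$$\|\psi-k_t*u_t\|\le\eta,\qquad\|e^{\rho R|D|}u_t\|\le N.$$
*Then, with $C$ and $\theta\in(0,1)$ depending only on $n,\gamma,\rho$,*
$$\|\psi\|^2\le CK^2\mathcal M^{2\theta}N^{2-2\theta}+\frac6\gamma\eta^2,\qquad\mathcal M^2=\frac1{|I|}\int_{I'}\|u_t\|^2_{\omega(t)}\,dt.$$

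*Proof.* By scaling, take $R=1$. Let
$$G_t=\{x:|\omega(t)\cap B(x,1)|\ge\gamma V_1/3\}.$$
By thickness, each $x$ belongs to $G_t$ for a set of times $t\in I'$ of measure at least $\gamma|I|/3$.

Fix $t$, put $\rho_1=\rho/(2\sqrt n)$, and define
$$M(x)^2=\sum_\alpha\frac{\rho_1^{2|\alpha|}}{(\alpha!)^2}\|\partial^\alpha u_t\|^2_{L^\infty(B(x,4))}.$$
The Sobolev inequality on $B(x,4)$ and Plancherel's theorem give
$$\int M(x)^2dx\le C\int(1+|\xi|^2)^ne^{\rho|\xi|}|\widehat{u_t}(\xi)|^2d\xi\le CN^2.$$
Apply (5.1) at each $x\in G_t$ with $E=\omega(t)\cap B(x,1)$. Hölder's inequality in $x$ gives
$$\int_{G_t}\|u_t\|^2_{B(x,2)}\,dx\le C\|u_t\|_{\omega(t)}^{2\theta}N^{2-2\theta}.$$
Since $\|k_t*u_t\|_{B(x,1)}\le K\|u_t\|_{B(x,2)}$, we obtain
$$\int_{G_t}\|\psi\|^2_{B(x,1)}\,dx\le CK^2\|u_t\|_{\omega(t)}^{2\theta}N^{2-2\theta}+2V_1\eta^2.$$
Integrate over $I'$ and divide by $|I|$. The left side becomes at least $\gamma V_1\|\psi\|^2/3$, and Hölder's inequality in $t$ concludes. ∎

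### 5.2. Proof of Theorem 2.1(a)

Let the support be $(\gamma,r)$-thick on $[0,T]$, and put $I'=[0,(1-\gamma'/3)T]$. By continuity and homogeneity,
$$c|\xi|^{2s}\le A_t(\xi)\le\Lambda|\xi|^{2s}\qquad(t\in I'). \tag{5.2}$$

Given $\eta>0$, choose $\chi\in C_c(\mathbb R^n)$ with $|(1-\chi)e^{-A_0}|\le\eta/2$. The family $\{\chi e^{A_t-A_0}:t\in I'\}$ is compact in $C_0(\mathbb R^n)$, where the Fourier transforms of test functions are dense. We can therefore choose $k_t$ from a *finite* subset of $C_c^\infty$ so that
$$\sup_\xi\big|e^{-A_0}-\widehat{k_t}\,e^{-A_t}\big|\le\eta.$$

Take $R\ge2r$ such that $B(0,R)$ contains all their supports, and put $\rho=\min(1,c/R)$. As $2s\ge1$, we have $\|e^{\rho R|D|}U(t)g\|\le e^c\|g\|$. Lemma 5.1 and (3.3) yield
$$\|U(0)g\|^2\le C_\eta\,\mathcal O(g)^{2\theta}\|g\|^{2-2\theta}+\frac6{\gamma'}\eta^2\|g\|^2,$$
where $\theta$ may depend on $\eta$. Since $\eta$ is arbitrary, Young's inequality and duality prove sufficiency.

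The cost bound rests on the following estimate.

**Proposition 5.2.** *Let the support be $(\gamma,r)$-thick on $I$, and let $I'\subset I$ be an interval with $|I\setminus I'|\le\gamma'|I|/3$. Let $W>0$ and $0<\kappa\le1$, and let $W_t$ be continuous with $\kappa W\le W_t\le W$ on $I'$. Define $\mathcal M$ as above for $u_t=e^{-W_tD\cdot D}g$. Then*
$$\|e^{-WD\cdot D}g\|\le Ce^{Cr^2\|W^{-1}\|}\mathcal M^\vartheta\|g\|^{1-\vartheta},$$
*where $C$ and $\vartheta\in(0,1)$ depend only on $n,\gamma,\kappa$.*

*Proof.* Change variables so that $W=\mathrm{Id}$. By (3.3), the new support is $(\gamma',R)$-thick for all $R\ge R_0$, where $R_0=2r\|W^{-1}\|^{1/2}$ is computed with the original $W$. Normalize $\|g\|=1$, so that $\mathcal M\le1$.

Let $k_t$ be the restriction of $\mu_{\mathrm{Id}-W_t}$ to $B(0,R)$. By (3.4), Lemma 5.1 applies with $\rho=K=1$, $\eta=2^{n/2}e^{-R^2/8}$ and $N=e^{R^2/(4\kappa)}$. It gives
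$$\|e^\Delta g\|^2\le Ce^{R^2/(2\kappa)}\mathcal M^{2\theta}+Ce^{-R^2/4}.$$
Choose $R^2=R_0^2+2\kappa\theta\log(1/\mathcal M)$, or let $R\to\infty$ if $\mathcal M=0$. The claim follows with $\vartheta=\kappa\theta/4$. ∎

For $s=1$, apply this with $W=\Lambda\,\mathrm{Id}$ and $W_t=\int_t^TQ_{t'}\,dt'$. By (5.2) and Hölder's inequality,
$$\|U(0)g\|\le\|e^{\Lambda\Delta}g\|^{c/\Lambda}\|g\|^{1-c/\Lambda}\le C\,\mathcal O(g)^{\vartheta'}\|g\|^{1-\vartheta'}$$
for some $\vartheta'\in(0,1)$. Young's inequality and duality give $\mathcal C(\varepsilon)\le C\varepsilon^{-\nu}$. The sign of $Q_t$ was never used. ∎

### 5.3. Proof of Theorem 2.1(b)

Spatial analyticity is replaced by the following lemma, proved in the appendix.

**Lemma 5.3.** *Under (b), for each $t<T$, the functions $\xi^\alpha\partial_t^ke^{-A_t(\xi)}$ span a dense subspace of $C_0(\mathbb R^n)$.*

Let $T'=(1-\gamma/3)T$ and $\Omega=\{(t,x):0\le t\le T',\ x\in\omega(t)\}$. Every space-time derivative $\partial^\beta u$ of $u=U(t)g$ has norm at most $C_\beta\|g\|$ in $L^2([0,T']\times\mathbb R^n)$. Given $\varepsilon>0$, choose $\chi\in C_c$ with $|\chi-e^{-A_0}|\le\varepsilon$, and put $\psi=\chi(D)g$.

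*▷ Step 1: Small cubes.* Partition $[0,T']\times\mathbb R^n$ into cubes of side $l\le\min(1,r/\sqrt n)$. Let $\Omega_l$ be the union of those in which $\Omega$ has density at least $\gamma'/3$. The other cubes contribute at most $\gamma TV_r/3$ to the measure of $\Omega\cap([0,T']\times B(x,r))$. So $\Omega_l$ has measure at least $\gamma TV_r/3$ in each such cylinder.

Let $E$ be the set of $x$ whose time section in $\Omega_l$ has measure at least $\gamma T/6$. Then $E$ has density at least $\gamma/6$ in every ball of radius $r$. The Logvinenko–Sereda theorem [K] gives $\|\psi\|\le C\|\psi\|_E$, with $C$ depending only on $n,\gamma,r$ and $\operatorname{supp}\chi$. Hence
$$\|\psi\|\le C_\chi\|\psi\|_{\Omega_l},\qquad\text{with }C_\chi\text{ independent of }l.$$

*▷ Step 2: Derivatives.* Let $\mathsf q$ be a cube of $\Omega_l$ and $N\ge1$. Poincaré's inequality provides a polynomial $\pi$ of degree at most $N$ with
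$$\|\partial^\beta(u-\pi)\|_{\mathsf q}\le C_Nl^{N+1-|\beta|}\|\nabla_{t,x}^{N+1}u\|_{\mathsf q}\qquad(|\beta|\le N).$$
The Remez inequality gives $\|\partial^\beta\pi\|_{\mathsf q}\le C_Nl^{-|\beta|}\|\pi\|_{\mathsf q\cap\Omega}$. Combining these and summing squares over the cubes,
$$\sum_{|\beta|\le N}\|\partial^\beta u\|_{\Omega_l}\le C_N\big(l^{-N}\mathcal O(g)+l\|g\|\big).$$

*▷ Step 3: Conclusion.* Let $\eta>0$. By Lemma 5.3 and compactness of $[0,T']$, there are $N,K$ with the following property. For every $t\le T'$, the function $\psi$ is within $\eta\|g\|$ of a combination of the $\partial^\beta u(t)$, $|\beta|\le N$, with coefficients bounded by $K$. Thus
$$\|U(0)g\|\le C_\chi KC_N\big(l^{-N}\mathcal O(g)+l\|g\|\big)+\big(C_\chi\sqrt T\eta+\varepsilon\big)\|g\|.$$
Choose $\eta$ small, then $l$ small, and conclude by duality. ∎

## 6. Sufficient condition for exact null-controllability

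### 6.1. Proof of Theorem 2.3

Iterating (2.1) gives $k>0$ such that
$$\int_JQ_t\,dt\ge c\,(|J|/|I|)^k\int_IQ_t\,dt\qquad(J\subset I). \tag{6.1}$$
Let $\vartheta$ be the exponent of Proposition 5.2 for $\kappa=c(\gamma'/3)^k$. Choose $b>1$ with $b^{k+2}(1-\vartheta)<1$, and set
$$r_j=r_0b^j,\qquad t_0=0,\qquad t_{j+1}=t_j+\tau(r_j)+1/r_j.$$
By (1.2), all $t_j$ lie in $[0,T]$ if $r_0\ge1$ is large enough.

Apply Proposition 5.2 on $I=[t_j,t_{j+1}]$ to the function $U(t_{j+1})g$. Take $W_t=\int_t^{t_{j+1}}Q_{t'}\,dt'$ and $W=W_{t_j}$, and obtain $I'$ by removing the last fraction $\gamma'/3$ of $I$. By (6.1), the hypotheses hold and $\|W^{-1}\|\le Cr_j^k$. Also $\mathcal M^2\le r_j\mathcal O(g)^2$. Hence
$$\|U(t_j)g\|\le e^{Cr_j^{k+2}}\,\mathcal O(g)^\vartheta\,\|U(t_{j+1})g\|^{1-\vartheta}.$$
Since $\|U(t_j)g\|\le\|g\|$, iteration yields
$$\|U(0)g\|\le\exp\Big(C\sum_{j\ge0}(1-\vartheta)^jr_j^{k+2}\Big)\,\mathcal O(g).$$
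The series converges by the choice of $b$, so $\mathcal C(0)<\infty$. ∎

### 6.2. The positive part of Theorem 2.6

Assume $\sigma\to0$. For $|x_0|\ge r/2$ and $0\le t\le T$, write $x(t)=e^{-tB}x_0=(v,w)$ and $y(t)=\ell\cdot x(t)$. Then $|x(t)|$ is comparable to $|x_0|$, and (2.3) gives
$$y=O(|w|),\qquad y'=-v_1+O(|w|),\qquad|y''|\le C|x_0|.$$

Suppose $r$ is large and $x(t)\notin\omega_\sigma$. Then $|v|\ge cr/(1+\sigma(0))$, so $|w|\le2\sigma(r)|v|$ by slow variation. At such a time,
$$|y|\le C\sigma(r)|x_0|,\qquad|y'|\ge c|x_0|,$$
with constants independent of $\sigma$.

Cut $[0,T]$ into a bounded number of intervals on which $y'$ varies by less than $c|x_0|/2$. On each interval containing such a time, $y$ is monotone with $|y'|\ge c|x_0|/2$. So $x(t)$ spends a total time at most $C_1\sigma(r)$ outside $\omega_\sigma$.

The points $|x_0|\ge r/2$ fill at least half of any ball of radius $r$. The support is therefore $(1/4,r)$-thick on every interval of length at least $2C_1\sigma(r)$, which proves (i). Convergence of the integral in (ii) forces $\sigma\to0$, so Corollary 2.4 gives the sufficiency in (ii). ∎

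## 7. Lack of exact null-controllability

Throughout this section, $s=1$.

### 7.1. Backward propagation of Gaussian decay

For $\lambda\in\mathbb C$, $p\in\mathbb C^n$ and a complex symmetric matrix $M$, set
$$\Phi_f(\lambda,p,M)=\int f(y)\,e^{\lambda p\cdot y-\frac12My\cdot y}\,dy,$$
where the dot product is bilinear. Let $\mathcal N(a)=\{(p,M):|p-e_1|\le a,\ \|M-\mathrm{Id}\|\le a\}$. On $\mathcal N(1/2)$, the Cauchy–Schwarz inequality gives
$$|\Phi_f|\le c_n\|f\|\,e^{|\operatorname{Re}(\lambda p)|^2}\le c_n\|f\|\,e^{3|\lambda|^2},\qquad c_n=(2\pi)^{n/4}. \tag{7.1}$$
Given constants $\delta$ and $L$, write $f\in\mathcal P(R)$ when
$$|\Phi_f(\lambda,p,M)|\le Le^{|\lambda|^2/200}\quad\text{for }\operatorname{Re}\lambda\ge0,\ |\lambda|\le R,\ (p,M)\in\mathcal N(\delta).$$

The key step is the following proposition, proved in the appendix.

**Proposition 7.1.** *There are $\delta\in(0,1/2)$, $L\ge c_n$ and $K>1$, depending only on $n$, with the following property. Let $R>0$, and let $Q\ge0$, $B$, $S$ be real matrices such that $\|Q-e_1e_1^T\|$, $\|B\|$ and $\|S-\mathrm{Id}\|$ are at most $\delta$. Let $f$ be a mild solution on $[0,1/4]$ of*
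$$\partial_tf+\big(QD\cdot D+By\cdot\nabla+\tfrac12\operatorname{Tr}B\big)f=h, \tag{7.2}$$
*with $\sup_t\|f(t)\|\le1$, $\int\|h(t)\|\,dt\le1$, and $h=0$ on $\{y_1>\delta|y|,\ |y|<R\}$. Then*
$$(\det S)^{1/2}f(1/4,S\,\cdot)\in\mathcal P(R)\quad\Longrightarrow\quad f(0)\in\mathcal P(R/K).$$

Iterating it gives the next result, which completes Theorem 2.6.

**Proposition 7.2.** *Let $Q$ be the projection onto $\mathbb R^m\times\{0\}$, with $1\le m\le n$, and let $B$ be arbitrary. Suppose $\omega\cap H^+_\sigma=\emptyset$ and $\int_1^\infty\sigma(r)\,dr/r=\infty$. Then $\mathcal C(0)=\infty$ for every $T$. If $\sigma$ is constant, then $\mathcal C(\varepsilon)\ge\varepsilon^{-\nu}$ for some $\nu>0$ and all small $\varepsilon$.*

*Proof.* Multiplying the unknown by an exponential in time, we may use the normalization (7.2), whose semigroup is contractive. We may also assume $\sigma\le1$.

*▷ Step 1: Scales.* Let $R_0$ be large, $R_j=K^jR_0$ and $a_*=\delta^2/(1+\|B\|)$. Since $\sum_j\sigma(R_j)=\infty$, there are $J$ and $\beta\in(0,1]$ such that
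$$b_j=\beta\delta\sigma(R_j),\qquad a_j=a_*b_j\qquad\text{satisfy}\qquad\sum_{j=1}^Ja_j=4T.$$
Put $t_0=0$, $t_j=t_{j-1}+a_j/4$ and
$$S_j=\sqrt{a_j}\,\operatorname{diag}\big(1,\ \delta^{-1}\mathrm{Id}_{m-1},\ b_j\mathrm{Id}_{n-m}\big).$$
If $f$ solves (7.2), then $(\det S_j)^{1/2}f(t_{j-1}+a_jt,S_jy)$ solves it with the matrices
$$a_jS_j^{-1}QS_j^{-1}=\operatorname{diag}(1,\delta^2\mathrm{Id}_{m-1},0)\qquad\text{and}\qquad a_jS_j^{-1}BS_j.$$
The second has norm at most $a_j\|B\|/(\delta b_j)\le\delta$. The $L^1_tL^2_y$ norm of the source is preserved. By slow variation, $\|S_j^{-1}S_{j+1}-\mathrm{Id}\|\le\delta$ for all $j$ when $R_0$ is large.

Finally, if $y_1>\delta|y|$ and $|y|<R_j$, then $(v,w)=S_jy$ satisfies
$$v_1>\delta^2|v|,\qquad|v|\le R_j,\qquad|w|<b_jv_1/\delta\le|v|\sigma(|v|).$$
So $S_jy\in H_\sigma^+$, where the source vanishes.

*▷ Step 2: Iteration.* Define $f_0$, of norm one, by
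$$(\det S_1)^{1/2}f_0(S_1y)=\pi^{-n/4}e^{-|y-R_0e_1|^2/2}.$$
Suppose a control $h$ achieves $\|f(T)\|\le e^{-3R_J^2}$, and let $\Lambda=1+\int_0^T\|h(t)\|\,dt$. By (7.1), every unitary rescaling of $f(T)/\Lambda$ lies in $\mathcal P(R_J)$.

Apply Proposition 7.1 to the rescalings of $f/\Lambda$ for $j=J,\dots,1$, with $R=R_j$ and $S=S_j^{-1}S_{j+1}$. The rescaled $f_0/\Lambda$ then lies in $\mathcal P(R_0)$. Evaluating at $(R_0,e_1,\mathrm{Id})$ gives
$$\pi^{n/4}e^{R_0^2/2}\le\Lambda Le^{R_0^2/200}.$$
Consequently
$$1+\sqrt T\,\mathcal C\big(e^{-3K^{2J}R_0^2}\big)\ge L^{-1}e^{R_0^2/4}.$$
Letting $R_0\to\infty$ shows that $\mathcal C(0)=\infty$. For constant $\sigma$, the integer $J$ can be taken independent of $R_0$, which gives the power bound. ∎

### 7.2. Proof of Theorem 2.5

If $B=0$, then $Q>0$, integral thickness is ordinary thickness, and [EV, WWZZ] apply. Let $B\ne0$. The upper bound in (2.2) comes from Theorem 2.1, so only the lower bound is needed.

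*▷ Case 1: $e^{t_0B}=\mathrm{Id}$ for some $t_0\in(0,T]$.* Normalize $Q$ to be a projection. We have $QB^T\ne0$, since otherwise (1.1) would make $Q$ invertible and $B$ zero. Choose $\ell$ in the range of $B^T$ with $Q\ell\ne0$. After rescaling $\ell$ and rotating $v$, we have $Q\ell=e_1$. Let $\omega=\{\ell\cdot x\le0\}$.

The functions $t\mapsto\ell\cdot e^{-tB}x$ have mean zero on $[0,t_0]$ and form a finite-dimensional space. By equivalence of the $L^1$ and $L^\infty$ norms there, each is nonpositive on a set of measure at least $c$. Hence $\omega$ is integrally thick. It misses $H^+_\sigma$ for a small constant $\sigma$, and Proposition 7.2 applies.

*▷ Case 2: there is no such $t_0$.* The subspaces $\operatorname{Ker}(e^{tB}-\mathrm{Id})$, $0<t\le T$, are proper, and they equal $\operatorname{Ker}B$ for all but finitely many $t$. Choose $\zeta$ outside their union. Then $t\mapsto e^{-tB}\zeta$ is an injective immersion on $[0,T]$. For small $c_0<|\zeta|$, the map
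$$\Psi(t,y)=e^{-tB}(\zeta+y),\qquad-c_0<t<T+c_0,\quad y\perp B\zeta,\quad|y|<c_0,$$
is a diffeomorphism onto its image.

For $0<\beta<\min(c_0,T/8)$, set
$$H=\Psi\big((\beta,T)\times\{|y|<c_0/2\}\big),\qquad\omega=\mathbb R^n\setminus\bigcup_{k\ge1}\Lambda^kH.$$
Here $\Lambda$ is so large that no trajectory meets two of these sets within time $T$. A passage through one of them lasts $T-\beta$, and is preceded and followed by a time at least $\beta$ outside it. Every trajectory thus spends a time at least $\beta$ in $\omega$ during $[0,T]$, so $\omega$ is integrally thick.

Let $\rho=\Lambda^k$, $a=\rho\Psi(2\beta,0)$ and $b=\rho\Psi(-\beta,0)$. With constants independent of $\beta$ and $\rho$, we have $|b-a|\le C\beta\rho$ and
$$\begin{aligned}\operatorname{dist}(a,e^{tB}\omega)&\ge c_1\rho(\beta+t)&&(0\le t\le T/2),\\ \operatorname{dist}(b,e^{tB}\omega)&\ge c_1\rho\beta&&(T/2\le t\le T).\end{aligned} \tag{7.3}$$

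We construct a solution that starts near $a$ and ends near $b$. Fix $\kappa\in(0,1)$, independent of $\beta$ and $\rho$, with $\kappa|b-a|\le c_1\beta\rho/4$. Fix $\phi\in C_c^\infty(B(0,1))$ of norm one. For $0\le j<N$, set
$$z_j=\frac{j\kappa}N,\qquad l_j=\prod_{i\ne j}\frac{1-z_i}{z_j-z_i},\qquad g=\sum_jl_j\,\phi\big(\cdot-a-z_j(b-a)\big).$$
Since $|l_j|\le(N/\kappa)^{N-1}/(j!\,(N-1-j)!)$, we have $\|g\|\le(2e/\kappa)^N$. The Lagrange remainder formula gives
$$\Big|e^{-i\theta}-\sum_jl_je^{-iz_j\theta}\Big|\le\frac{2|\theta|^N}{N!}\qquad(\theta\in\mathbb R).$$

By (3.1), $U(T-t)=e^{-W_tD\cdot D}$ is observed on $e^{tB}\omega$. Here $\|W_t\|\le Ct$, and $W_t\ge c\,\mathrm{Id}$ for $t\ge T/2$. For such $t$, taking $\theta=(b-a)\cdot\xi$ yields
$$\big\|U(T-t)\big(g-\phi(\cdot-b)\big)\big\|\le2\big(C\beta\rho/\sqrt N\big)^N\le2e^{-N},$$
provided $N=\lceil C_0\beta^2\rho^2\rceil$ with $C_0$ large and independent of $\beta$.

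For large $\rho$, (3.4), (7.3) and $(\beta+t)^2\ge4\beta t$ now give
$$\|U(T-t)g\|_{e^{tB}\omega}\le\begin{cases}Ce^{C\beta^2\rho^2-c\beta\rho^2},&t\le T/2,\\ Ce^{-c\beta^2\rho^2},&t\ge T/2.\end{cases}$$
Fix $\beta$ small. Then $\mathcal O(g)\le Ce^{-c\rho^2}$, $\|g\|\le e^{C\rho^2}$ and $\|U(0)g\|\ge c_2>0$. Apply (3.2) with the largest $\rho=\Lambda^k$ such that $\varepsilon e^{C\rho^2}\le c_2/2$. This gives $\mathcal C(\varepsilon)\ge\varepsilon^{-\nu_1}$ for small $\varepsilon$. ∎

## 8. Appendix

### 8.1. Proof of Proposition 7.1

All constants below depend only on $n$, and $\delta$ is small.

*▷ Step 1: Gaussian solutions of the transposed equation.* The function
$$u(t,y)=a(t)\exp\big(\lambda p(t)\cdot y-\tfrac12M(t)y\cdot y-b(t)\lambda^2\big)$$
solves $\partial_tu+\nabla\cdot Q\nabla u+By\cdot\nabla u+\frac12(\operatorname{Tr}B)u=0$ when
$$\begin{aligned}M'&=2MQM-B^TM-MB,&p'&=2MQp-B^Tp,\\ b'&=Qp\cdot p,&a'&=\big(\operatorname{Tr}(QM)-\tfrac12\operatorname{Tr}B\big)a.\end{aligned}$$
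Start from $(p,M)\in\mathcal N(\delta)$, $b=0$ and $a=1$, and put $\mu(t)=1/(1-2t)$. The system is explicitly solvable for $\delta=0$. By smooth dependence on data and parameters, the solution exists on $[0,1/4]$ and
$$(M,p,b,a)=\big(\operatorname{diag}(\mu,1,\dots,1),\ \mu e_1,\ t\mu,\ \sqrt\mu\big)+O(\delta).$$
As $u(t)$ is a Schwartz function,
$$\Phi_{f(0)}(\lambda,p,M)=\int f(\tfrac14)\,u(\tfrac14)\,dy-\int_0^{1/4}\!\!\int hu\,dy\,dt. \tag{8.1}$$

In Steps 2 and 3, assume $|\arg\lambda|\le\pi/6$ and $0<|\lambda|\le R/16$. In particular, $\operatorname{Re}\lambda^2\ge|\lambda|^2/2$.

*▷ Step 2: The source term.* Where $h\ne0$, either $y_1\le\delta|y|$ or $|y|\ge16|\lambda|$. In both cases,
$$\operatorname{Re}(\lambda p(t)\cdot y)\le|y|^2/8+C\delta|\lambda||y|.$$
Also $\operatorname{Re}(b(t)\lambda^2)\ge-C\delta|\lambda|^2$. Hence $|u|\le Ce^{C\delta|\lambda|^2-|y|^2/4}$ there, and the last term of (8.1) has modulus at most $Ce^{C\delta|\lambda|^2}$.

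*▷ Step 3: The final term.* Let $F=(\det S)^{1/2}f(1/4,S\,\cdot)$. We have
$$u(\tfrac14,Sy)=a\,e^{-b\lambda^2}\,e^{\lambda\tilde p\cdot y-\frac12\tilde My\cdot y}\,e^{-y_1^2/2},$$
with $a=O(1)$, $b=\frac12+O(\delta)$, $\tilde p=2e_1+O(\delta)$ and $\tilde M=\mathrm{Id}+O(\delta)$. Writing $e^{-y_1^2/2}$ as a Fourier integral bounds the first term on the right of (8.1) by
$$Ce^{-(1/4-C\delta)|\lambda|^2}\int_{\mathbb R}\big|\Phi_F(\lambda_\eta,p_\eta,\tilde M)\big|\,e^{-\eta^2/2}\,d\eta, \tag{8.2}$$
where
$$\lambda_\eta=2\lambda+i\eta,\qquad p_\eta=e_1+\frac{\lambda}{\lambda_\eta}(\tilde p-2e_1).$$
Since $|\lambda_\eta|\ge|\lambda|$, we have $(p_\eta,\tilde M)\in\mathcal N(C_0\delta)$ for some $C_0>1$.

Suppose $|\eta|\le R/2$, so that $|\lambda_\eta|\le R$. Apply Hadamard's three-circle theorem to
$$z\mapsto\Phi_F\big(\lambda_\eta,\ e_1+z(p_\eta-e_1),\ \mathrm{Id}+z(\tilde M-\mathrm{Id})\big).$$
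Use $F\in\mathcal P(R)$ on $|z|=1/C_0$, and (7.1) on $|z|=1/(2C_0\delta)$. At $z=1$ the outer circle has weight $\log C_0/\log(1/(2\delta))$, which tends to zero with $\delta$. Hence
$$|\Phi_F(\lambda_\eta,p_\eta,\tilde M)|\le Le^{|\lambda_\eta|^2/100}\le Le^{(8|\lambda|^2+2\eta^2)/100}.$$
If instead $|\eta|>R/2\ge8|\lambda|$, the first inequality in (7.1) gives the bound $c_ne^{9|\lambda|^2}\le Le^{\eta^2/4}$. Altogether, (8.2) is at most $CLe^{-|\lambda|^2/8}$.

To keep $L$ from growing under iteration, we combine this with (7.1) for $f(0)$, using
$$\min\big(CLe^{-|\lambda|^2/8},\ c_ne^{3|\lambda|^2}\big)\le(CL)^{24/25}c_n^{1/25}.$$
With Step 2, this gives $|\Phi_{f(0)}|\le C_1L^{24/25}e^{C_1\delta|\lambda|^2}$, where $C_1\ge1$ is independent of $L$ and $\delta$. Fix $L\ge\max(c_n,C_1^{25})$. Then
$$|\Phi_{f(0)}(\lambda,p,M)|\le Le^{C_1\delta|\lambda|^2} \tag{8.3}$$
for $|\arg\lambda|\le\pi/6$ and $|\lambda|\le R':=R/16$.

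*▷ Step 4: Phragmén–Lindelöf.* By (7.1), the bound (8.3) also holds on the imaginary axis. On the sector $\lambda=re^{i(\pi/3+\varphi)}$ with $|\varphi|\le\pi/6$ and $r\le R'$, consider the subharmonic function
$$\log\frac{|\Phi_{f(0)}|}L-2C_1\delta\,r^2\cos2\varphi-12\,\frac{r^{5/2}}{\sqrt{R'}}\cos\frac{5\varphi}2.$$
Here $\cos2\varphi\ge1/2$ and $\cos(5\varphi/2)\ge1/4$. The function is nonpositive on the two sides by (8.3), and on the arc by (7.1). It is therefore nonpositive throughout.

The conjugate sector is treated in the same way. On the whole right half-disc of radius $R'$ we get
$$\log\frac{|\Phi_{f(0)}|}L\le\Big(2C_1\delta+12\sqrt{|\lambda|/R'}\Big)|\lambda|^2.$$
For $\delta$ small and $K$ large, this is at most $|\lambda|^2/200$ when $|\lambda|\le R/K$. ∎

### 8.2. Proof of Lemma 5.3

Write $q=Q_t\xi\cdot\xi$, so that $\partial_te^{-A_t}=q^se^{-A_t}$. By induction,
$$\partial_t^ke^{-A_t}=\Big(q^{ks}+\sum_{j<k}\pi_{j,k}\,q^{js-k}\Big)e^{-A_t},$$
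where the $\pi_{j,k}$ are polynomials in $\xi$. Set $N_k=k(k+1)/2$. Multiplying by $q^{N_k}\xi^\alpha$ and inducting on $k$ shows that the span contains every $q^{ks+N_k}\xi^\alpha e^{-A_t}$.

Let $\mu$ be a finite complex measure annihilating the span. Fix $\alpha$, and set
$$F(z)=\int_{\xi\ne0}q^{s(z+1)}\xi^\alpha e^{-A_t}\,d\mu,\qquad\operatorname{Re}z>-1.$$
Since $A_t\ge cq^s$, this function is holomorphic, and
$$\log|F(z)|\le x\log(1+x)+Cx+C\qquad(x=\operatorname{Re}z\ge0).$$
If $F\not\equiv0$, Carleman's formula for the half-plane [Le] therefore bounds its real zeros $\lambda$ by
$$\sum_{1<\lambda<X}\Big(\frac1\lambda-\frac\lambda{X^2}\Big)\le\frac12\log X+O(1).$$

However, $F$ vanishes at $k-1+(N_k+j)/s$ for all integers $k\ge1$ and $j\ge0$. If $s$ is irrational, these form infinitely many disjoint progressions of density $s$. If $s$ is rational, they include all large integers. In both cases the sum is at least $\log X-O(1)$. Hence $F\equiv0$.

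Fourier uniqueness in the variable $\log q$ now gives $\int\chi(q)\xi^\alpha e^{-A_t}\,d\mu=0$ for all $\chi\in C_c(0,\infty)$ and all $\alpha$. By Weierstrass' theorem, $\mu$ is supported at the origin. Testing against $e^{-A_t}$ gives $\mu=0$, and the Hahn–Banach theorem concludes. ∎
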